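# A short proof of the decomposition theorem for canonical processes with log-concave tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu, Wang and Wu characterized the expected supremum of a canonical process with log-concave tails in two ways: by a decomposition of the index set, and by admissible partitions. We give a short proof of both characterizations, for all subsets of $\ell_2$ and with universal constants. Symmetrization reduces the problem to random signs and to a positive process, and one finite-dimensional minimization treats both. We assume no lower bound for suprema of processes. The majorizing measure theorem and the Bernoulli theorem are proved along the way.

## 1. Introduction

Let $(Y_i)_{i\ge1}$ be independent symmetric random variables such that $N_i(u)=-\log\mathbb P(|Y_i|\ge u)$ is convex. Put $q_i(p)=\sup\{u\ge0:N_i(u)\le p\}$ and normalize so that $q_i(1)=1$. The $q_i$ are nonnegative, nondecreasing and concave.

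Write $\varepsilon$, $E$, $G$ for independent sequences of i.i.d. symmetric signs, mean-one exponentials and standard Gaussians. We may take $Y_i=\varepsilon_iq_i(E_i)$. In particular $|Y_i|\le1+E_i$ and $1/e\le\mathbb E|Y_i|\le2$. For nonempty $T\subset\ell_2$ and a random sequence $X$, put
$$S_X(T)=\mathbb E\sup_{t\in T}\langle t,X\rangle,\qquad S^+(T)=\mathbb E\sup_{t\in T}\sum_i|t_i||Y_i|.$$
Expected suprema are defined through finite subsets. The symbols $\lesssim$ and $\asymp$ hide universal constants.

An increasing sequence $(\mathcal A_n)_{n\ge0}$ of partitions of $T$ is *admissible* if $\mathcal A_0=\{T\}$ and $|\mathcal A_n|\le2^{2^n}$. Let $\mathcal A_n(t)$ be the cell containing $t$, and let $\Delta_p$ denote $\ell_p$-diameter. With infima over admissible sequences, put
$$\gamma_2(T)=\inf\sup_t\sum_n2^{n/2}\Delta_2(\mathcal A_n(t)),\qquad \gamma_1(T)=\inf\sup_t\sum_n2^{n}\Delta_\infty(\mathcal A_n(t)),$$
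and $\gamma_{\exp}=\gamma_2+\gamma_1$. The decomposition functional is
$$\operatorname{Dec}(T)=\inf\{S^+(T_1)+\gamma_{\exp}(T_2):\ t_0\in T,\ T_1,T_2\subset\ell_2,\ T-t_0\subset T_1+T_2\}.$$

All derivatives below are right derivatives. Let $b_i=\sup q_i$. Put $\sigma_i(u)=2u$ for $u<1$ and $\sigma_i(u)=2N_i'(u)$ for $1\le u<b_i$, and
$$\Psi_i(x)=\int_0^{b_i}\sigma_i(u)\mathbf 1_{\{\sigma_i(u)<x\}}\,du.$$
The partition functional $\gamma_Y(T)$ is the infimum of $\sup_t\sum_n2^n8^{-j_n(t)}$. The infimum is over admissible sequences and integers $j_n(t)$, constant on the cells of $\mathcal A_n$ and nondecreasing in $n$, such that $\Delta_2(T)\le8^{-j_0}$ and
$$\sum_i\Psi_i\big(8^{j_n(t)}|s_i-t_i|\big)\le2^n\qquad(s\in\mathcal A_n(t)).$$
The value $j_n=+\infty$ is allowed on singleton cells.

**Theorem** (Hu–Wang–Wu [12, Theorems 1.1 and 1.2]). *For every nonempty $T\subset\ell_2$,*
$$S_Y(T)\asymp\operatorname{Dec}(T)\asymp\gamma_Y(T).$$

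### Previous work

Talagrand characterized $S_Y$ for Gaussians [19] and for tails $e^{-u^a}$ [20]. Latała [13] and Latała–Tkocz [14] treated regularly growing tails and moments. The case of signs is the Bernoulli theorem of Bednorz and Latała [1], which has recent proofs in [4, 16].

The proof of the Theorem in [12] extends the Bednorz–Latała construction to capped exponentials. It uses chopping maps, Latała's principle, Sudakov minoration and two-level concentration. It then expands each $Y_i$ into a series of capped exponentials.

For finite $T$, a rate–distortion characterization of $S_Y(T)$ was proved in [11], and by a variational argument by Bednorz, Martynek and Meller [3]. Both papers assume the lower bound for exponential processes, and both use type-class replication and the same expansion. Their conclusions are not in the form of the decomposition or the partitions above.

### What is new

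Our contribution is the proof. It needs no chopping, minoration, concentration, replication or expansion, and it does not assume the exponential case.

1. **The decomposition for signs already works for $Y$** (Section 6). This follows from the Giné–Zinn argument [7], which plays a similar role in [2] and [22, Chapter 11].
2. **The shape of the tails matters only for a positive process** (Section 5). We linearize that process and obtain its partitions from an inequality for splitting a set in two. This is the main new step.
3. **Signs are handled directly** (Section 4). The idea of truncating and absorbing the error comes from [11], and its soft-maximum form comes from [3, Section 3]. We run it with Gaussians and an arbitrary finite set, in place of exponentials and a group orbit.
4. **The upper bound** follows from a stopping rule and the duality formula (2) below (Section 3).

### Results used

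Apart from textbook facts, we use only the following.

**(L) Log-concavity.** Marginals of log-concave functions are log-concave [17]. If a random vector has density proportional to $p(x)e^{-\|x\|_2^2/2}$ with $p$ log-concave, then each coordinate has variance at most $1$ [5].

**(C) Contraction** [15, proof of Theorem 4.12]. If $T\subset\mathbb R^d$ is finite and the $f_i$ are $1$-Lipschitz with $f_i(0)=0$, then $\mathbb E\max_{t\in T}\sum_i\varepsilon_if_i(t_i)\le S_\varepsilon(T)$.

**(U) The chaining upper bound** [21, Section 1.2]. If $\mathbb Ee^{\langle\lambda,X\rangle}\le e^{\|\lambda\|_2^2}$ for all $\lambda$, then $S_X\lesssim\gamma_2$. If this holds whenever $\|\lambda\|_\infty\le1$, then $S_X\lesssim\gamma_{\exp}$.

For a symmetric variable $Z$ and $|\lambda|\le1$, we have $\mathbb Ee^{\lambda Z}\le1+\lambda^2(\mathbb E\cosh Z-1)$. Since $\mathbb E\cosh(Y_i/4)\le2$, (U) gives $S_Y\lesssim\gamma_{\exp}$. Hence
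$$S_Y(T)\lesssim\operatorname{Dec}(T).\tag{1}$$

## 2. Chains

Let $Q_i(p)=\min\{p,q_i(p)\}$. This concave function equals $p$ on $[0,1]$ and $q_i(p)$ on $[1,\infty)$. Put
$$P_i(x)=\operatorname{Leb}\{p>0:xQ_i'(p)>1\},\qquad c_i(x,w)=\sup_{p\ge0}\,\big(xQ_i(p)-wp\big).$$
For $x,w\ge0$, concavity and Fubini's theorem give
$$c_i(x,w)=\int_0^\infty(xQ_i'(p)-w)_+\,dp=\int_w^\infty P_i(x/u)\,du.\tag{2}$$

Set $\psi_i(x)=\Psi_i(2x)$. If $b_i>1$, then $N_i(1)=1$, and on $[1,b_i)$ we have $N_i'\ge1$ and $Q_i\circ N_i=\mathrm{id}$. Beyond the range of $N_i$ on this interval, $Q_i$ is constant. The substitution $p=N_i(u)$ therefore gives
$$\psi_i(x)=x^2,\ \ P_i(x)=0\quad(x\le1);\qquad \psi_i(x)=2P_i(x)-1,\ \ P_i(x)\ge1\quad(x>1).\tag{3}$$
If $b_i=1$, then (3) is immediate.

Put $D_u(z)=\sum_i\psi_i(|z_i|/u)$. Since the $\psi_i$ are nondecreasing,
$$D_{2u}(z+z')\le D_u(z)+D_u(z').\tag{4}$$

A *chain* on $T$ is an admissible sequence together with radii $r_n(t)>0$, constant on the cells of $\mathcal A_n$ and nonincreasing in $n$, such that
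$$r_0\ge\Delta_2(T),\qquad D_{r_n(t)}(s-t)\le2^n\quad(s\in\mathcal A_n(t)).$$
Its *size* is $\sup_t\sum_n2^nr_n(t)$. Let $\Gamma(T)$ be the infimum of the sizes of all chains on $T$.

Given $(j_n)$, the radii $r_n=2\cdot8^{-j_n}+\delta4^{-n}$ form a chain for every $\delta>0$. Given a chain, we may choose $j_n$ with $r_n\le8^{-j_n}<8r_n$. Thus $\Gamma\asymp\gamma_Y$. By (1), it remains to prove
$$\operatorname{Dec}(T)\lesssim\Gamma(T)\lesssim S_Y(T).$$

The next two lemmas are routine. They use only that the $\psi_i$ are nondecreasing, lower semicontinuous and equal to $x^2$ on $[0,1]$. So they also apply to the *quadratic cost* $\psi_i(x)\equiv x^2$, for which $\Gamma=\gamma_2$.

**Lemma 1.** *Let $u_0>0$, $u_0\ge\Delta_2(T)$ and $u_k=2^{-k}u_0$. Let $H_k:T\to[0,\infty)$ for $k\ge1$. Suppose that, for all integers $k,m\ge1$, the set $\{H_k\le m\}$ is covered by at most $e^m$ sets of the form $\{t:D_{u_k}(t-y)\le m\}$. Then*
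$$\Gamma(T)\lesssim u_0+\sup_t\sum_{k\ge1}u_kH_k(t).$$

*Proof.* Let the $k$th label of $t$ consist of $m_k(t)=\lfloor H_k(t)\rfloor+1$ and a covering set for $(k,m_k(t))$ that contains $t$. Let $k_n(t)$ be the largest $k\ge0$ with $m_1(t)+\dots+m_k(t)\le2^n/3$. Let $\mathcal A_n$ group the points according to the string of their first $k_n(t)$ labels.

These partitions increase, and $\mathcal A_0=\{T\}$. At most $2^N$ sequences of positive integers have sum at most $N$. Hence $|\mathcal A_n|\le(2e)^{2^n/3}\le2^{2^n}$. By (4), the radii $r_n=2u_{k_n}$ give a chain. If $k_n(t)=k$, then $2^n<3(m_1+\dots+m_{k+1})$. Therefore
$$\sum_n2^nr_n\le12\sum_{k\ge0}u_k\sum_{j\le k+1}m_j=48\sum_{j\ge1}u_jm_j.\qquad\square$$

**Lemma 2.** *We have $\Gamma(T)\lesssim\sup\Gamma(F_d)$, where $F$ ranges over the finite nonempty subsets of $T$, $d\ge1$, and $F_d$ is the projection of $F$ on the first $d$ coordinates.*

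*Proof.* Let $B<\infty$ exceed the supremum. Consider the compact product space of all assignments, to each pair $(n,t)$, of a label in $\{1,\dots,2^{2^n}\}$ and a radius in $[4^{-n}B,2B]$. Let $K(F,d)$ consist of the assignments that define a chain of size at most $3B$ on $F$ when only the first $d$ coordinates are counted.

This set is nonempty: pull back a chain from $F_d$ and add $4^{-n}B$ to its radii. It is closed by lower semicontinuity, and it decreases as $F$ and $d$ grow. So the sets $K(F,d)$ have a common point, which is a chain on $T$ of size at most $3B$. $\square$

The next lemma is Talagrand's majorizing measure theorem [19]. We include a proof to keep the paper self-contained. It is a prior-free variant of Zadik's argument [24]; see also [18, 23].

**Lemma 3.** *For every nonempty $T\subset\ell_2$, $\gamma_2(T)\lesssim S_G(T)$.*

*Proof.* By Lemma 2 and Jensen's inequality, we may assume that $T\subset\mathbb R^d$ is finite and $|T|>1$. Let $u_0=\Delta_2(T)\lesssim S_G(T)$ and $u_k=2^{-k}u_0$. Let $\Pi$ be a measurable nearest-point map onto $T$. Fix $Z_0\in T$ and define
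$$Z_k=\Pi(Z_{k-1})+u_kG^{(k)},$$
where the $G^{(k)}$ are independent copies of $G$. Let $\nu_k$ be the law of $\Pi(Z_k)$.

Fix $t\in T$. Put $Z_k'=t+u_kG^{(k)}$ and $\delta_k=\mathbb E\|\Pi(Z_k')-t\|_2^2/u_k^2$ for $k\ge1$, and $\delta_0=1$. The function
$$g(u)=\mathbb E\max_{s\in T}\Big(\langle s-t,G\rangle-\frac{\|s-t\|_2^2}{2u}\Big)$$
takes values in $[0,S_G(T)]$, and the maximum is attained at $s=\Pi(t+uG)$. Using the same $s$ in $g(2u)$ gives $g(2u_k)-g(u_k)\ge u_k\delta_k/4$ for $k\ge1$. Hence $\sum_{k\ge0}u_k\delta_k\lesssim S_G(T)$. So $H_k(t)=8(\delta_0+\dots+\delta_k)$ satisfies $\sum_ku_kH_k(t)\lesssim S_G(T)$.

By the chain rule, the relative entropy of the law of $(Z'_1,\dots,Z_k')$ with respect to that of $(Z_1,\dots,Z_k)$ is at most $2\sum_{j<k}\delta_j\le H_k(t)/4$. By Markov's inequality, the closed ball $U$ of radius $u_k\sqrt{H_k(t)}/2$ about $t$ contains $\Pi(Z_k')$ with probability at least $1/2$. Data processing gives
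$$\tfrac12\log(1/\nu_k(U))\le H_k(t)/4+\log2.$$
Since $H_k(t)\ge8$, we get $\nu_k(U)\ge e^{-H_k(t)}$.

Thus a maximal subset of $\{H_k\le m\}$ with mutual distances greater than $u_k\sqrt m$ has at most $e^m$ points. Apply Lemma 1 with the quadratic cost. $\square$

## 3. From a chain to a decomposition

We stop each coordinate just before its first large move. This is a variant of Talagrand's construction [22, Section 9.2].

**Proposition 4.** *Suppose $T$ has a chain of size $B<\infty$. Then there are $t_0\in T$ and maps $a,v:T\to\ell_2$ with $t-t_0=a(t)+v(t)$ and*
$$S^+(a(T))+\gamma_{\exp}(v(T))\lesssim B.$$
*If $T\subset\mathbb R^d$, the maps take values in $\mathbb R^d$.*

*Proof.* Choose a point in each cell of each partition. Let $\pi_n=\pi_n(t)$ be the point chosen in $\mathcal A_n(t)$, and let $t_0=\pi_0$. We often omit $t$ from the notation. Put
$$I_n=\{i:|\pi_{n+1,i}-\pi_{m,i}|>r_m\text{ for some }m\le n\},\qquad n_i=\inf\{n:i\in I_n\}\in[0,\infty].$$
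For $m\le n$, both $\pi_{n+1}$ and $\pi_m$ lie in $\mathcal A_m(t)$. So (3) gives $|I_n|\le\sum_{m\le n}2^m<2^{n+1}$.

Define $h_{n,i}=(\pi_{n+1,i}-\pi_{n,i})\mathbf 1_{\{n<n_i\}}$. Then $\|h_n\|_\infty\le r_n$, and so $\|h_n\|_2^2\le2^nr_n^2$ by (3). Both $I_n$ and $h_n$ depend only on $\mathcal A_{n+1}(t)$. Put
$$v=\sum_nh_n,\qquad a=t-t_0-v.$$
The series converges absolutely in $\ell_2$. We have $t_{0,i}+v_i=\pi_{n_i,i}$, understood as a limit if $n_i=\infty$. Consequently
$$|t_{0,i}+v_i-\pi_{m,i}|\le r_m\qquad(m\le n_i).\tag{5}$$

*A union bound.* Suppose that $X_n(t)$ is a random variable depending on $t$ only through $\mathcal A_{n+1}(t)$, and that $\mathbb Ee^{X_n(t)}\le e^{4\cdot2^n}$. Then $\mathbb P(\sup_{n,t}2^{-n}X_n(t)>6+x)\le\sum_ne^{-x2^n}$. Hence
$$\mathbb E\sup_t\sum_nr_n(t)X_n(t)\lesssim B.\tag{6}$$

*The part $v$.* Taking $X_n=\langle h_n,G\rangle/r_n$ in (6) gives $S_G(v(T))\lesssim B$. So $\gamma_2(v(T))\lesssim B$ by Lemma 3.

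Fix $i$ and a cell of $\mathcal A_m$. Either $n_i<m$ throughout the cell, and then $v_i$ is constant on it, or (5) applies throughout the cell. So the image of the cell under $v$ has $\ell_\infty$-diameter at most $2r_m$. Choosing one preimage for each point of $v(T)$, we get $\gamma_1(v(T))\le2B$.

*The part $a$.* Let $w_i=r_{n_i}$, where $r_\infty=\lim r_n=0$. By (5), $|a_i|\le2r_0$. Thus $P_i(|a_i|/(2u))=0$ for $u\ge r_0$.

Now let $1\le m\le n_i$ and $r_m\le u<r_{m-1}$. If $P_i(|a_i|/(2u))\ne0$, then $|a_i|>2r_m$, and (5) gives $|t_i-\pi_{m,i}|\ge|a_i|/2$. In either case,
$$P_i(|a_i|/(2u))\le\psi_i(|t_i-\pi_{m,i}|/r_m).$$
Integrating in $u$ and using (2), we obtain
$$\sum_ic_i(|a_i|/2,w_i)\le\sum_{m\ge1}r_{m-1}D_{r_m}(t-\pi_m)\le2B.$$
Since $|Y_i|\le Q_i(1+E_i)$, the definition of $c_i$ gives
$$\frac12\sum_i|a_i||Y_i|\le2B+\sum_iw_i(1+E_i)\le2B+\sum_nr_n\sum_{i\in I_n}(1+E_i).$$
Finally, apply (6) to $X_n=\frac12\sum_{i\in I_n}(1+E_i)$, for which $\mathbb Ee^{X_n}=(2\sqrt e)^{|I_n|}\le e^{4\cdot 2^n}$. $\square$

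## 4. A variational lemma and the case of signs

The next lemma is a general form of the minimization in [3, Section 3]. For related couplings, see [10].

**Lemma 5.** *Let $\xi$ be an integrable random vector in $\mathbb R^d$, let $T$ be a finite set, and let $\delta>0$. For $t\in T$, let $f_t:\mathbb R^d\to[0,\infty]$ be convex, lower semicontinuous and somewhere finite. Assume that $\langle w,\mathbb E\xi\rangle+f_t(w)\to\infty$ as $\|w\|_2\to\infty$.*

*Then there are vectors $w_t$ and a random index $\tau\in T$ with the following properties, where $m_t=\mathbb E[\xi\mid\tau=t]$.*

1. *$\mathbb P(\tau=t\mid\xi)$ is a positive log-concave function of $\xi$.*
2. *$w_t$ minimizes $w\mapsto\langle w,m_t\rangle+f_t(w)$.*
3. *$M:=\mathbb E\max_t\big(\langle w_t,\xi\rangle+f_t(w_t)\big)\le\mathbb E\big(\langle w_\tau,m_\tau\rangle+f_\tau(w_\tau)\big)+\delta\log|T|$.*

*Proof.* Write $\ell_t=\langle w_t,\xi\rangle+f_t(w_t)$ and $L=\delta\log\sum_te^{\ell_t/\delta}$. As a function of $(w_t)_{t\in T}$, the expectation $\mathbb EL$ is lower semicontinuous by Fatou's lemma, and it is at least $\max_t\mathbb E\ell_t$. So it attains a finite minimum. Take a minimizer and set
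$$\mathbb P(\tau=t\mid\xi)=p_t:=e^{(\ell_t-L)/\delta}.$$
Property 1 holds because $\ell_t$ is affine and $L$ is convex in $\xi$.

Suppose $f_t(w)<\infty$, and put $Z=\langle w-w_t,\xi\rangle+f_t(w)-f_t(w_t)$. For $0<\theta<1$, replacing $w_t$ by $w_t+\theta(w-w_t)$ changes $\ell_t$ to at most $\ell_t+\theta Z$. By minimality, replacing $\ell_t$ by $\ell_t+\theta Z$ cannot decrease $\mathbb EL$. Differentiating at $\theta=0$ gives $\mathbb E[p_tZ]\ge0$, which is property 2.

For property 3, take expectations in
$$\max_t\ell_t\le L=\sum_tp_t\ell_t+\delta\sum_tp_t\log(1/p_t)\le\sum_tp_t\ell_t+\delta\log|T|.\qquad\square$$

The first application is the Bernoulli theorem [1].

**Proposition 6.** *For finite nonempty $T\subset\mathbb R^d$, there is a set $W=\{w_t:t\in T\}\subset\mathbb R^d$ with*
$$\max_t\|t-w_t\|_1+\gamma_2(W)\lesssim S_\varepsilon(T).$$

*Proof.* We may assume $|T|>1$. Apply Lemma 5 with $\xi=G$, $f_t(w)=\|t-w\|_1$ and $\delta\log|T|=S_\varepsilon(T)$. Clearly $\|t-w_t\|_1\le M$ for all $t$, and $\gamma_2(W)\lesssim S_G(W)\le M$ by Lemma 3. So it suffices to bound $M$.

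The function in property 2 is bounded below, which forces $\|m_t\|_\infty\le1$. By property 1 and (L),
$$\mathbb E[G_i^2\mid\tau]\le2.$$
Comparing $w_t$ with $w=t$ in property 2, and using property 3, gives $M\le\mathbb E\langle\tau,G\rangle+S_\varepsilon(T)$.

For $K>0$, let $R_i=\operatorname{sgn}(G_i)(|G_i|-K)_+$ and $\rho=\mathbb E[R\mid\tau]$. The variables $G_i-R_i$ are independent, symmetric and bounded by $K$. So (C) gives
$$M\le(K+1)S_\varepsilon(T)+\mathbb E\langle\tau,\rho\rangle.\tag{7}$$

Let $\eta=\max\{1/(2K),\ \mathbb E\cosh R_1-1\}$, which tends to $0$ as $K\to\infty$. Since $|R_i|\le G_i^2/(4K)$, we have $\|\rho\|_\infty\le\eta$. Given $\lambda\in\mathbb R^d$, use this bound on the coordinates with $|\lambda_i|>1$ and Jensen's inequality on the others:
$$\mathbb Ee^{\langle\lambda,\rho\rangle}\le\prod_{|\lambda_i|>1}e^{\eta\lambda_i^2}\prod_{|\lambda_i|\le1}\mathbb Ee^{\lambda_iR_i}\le e^{\eta\|\lambda\|_2^2}.$$
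By (U),
$$\mathbb E\langle\tau,\rho\rangle\le\eta\max_t\|t-w_t\|_1+S_\rho(W)\lesssim(\eta+\sqrt\eta)M.$$
For a large universal $K$, the last term of (7) is therefore at most $M/2$. $\square$

## 5. Positive processes

We first show that a bound on a positive exponential process gives short descriptions of the level sets of its coefficients. For the link between codes and chaining, see [6].

**Lemma 7.** *Let $W\subset[0,\infty)^d$ be finite and nonempty, and let $u_0>0$ satisfy $\mathbb E\max_{w\in W}\langle w,E\rangle\le u_0$. Put $u_k=2^{-k}u_0$ and $J_k(w)=\{i:w_i>u_k\}$. Then there are weights $\mu_k(J)\ge0$, $J\subset\{1,\dots,d\}$, with $\sum_J\mu_k(J)\le1$ and*
$$\sum_{k\ge1}u_k\log\frac1{\mu_k(J_k(w))}\le4u_0\qquad(w\in W).$$

*Proof.* List the pairs $(k,i)$, $k\ge1$, $i\le d$, in lexicographic order as $(k_\alpha,i_\alpha)_{\alpha\ge1}$. Let $B_\alpha(w)$ be the indicator that $i_\alpha\in J_{k_\alpha}(w)$. For nonempty $V\subset W$, put
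$$X_\alpha(w)=\sum_{\beta\ge\alpha}u_{k_\beta}B_\beta(w)E_{i_\beta},\qquad\Phi_\alpha(V)=\mathbb E\max_{w\in V}X_\alpha(w).$$
Since $X_1(w)\le2\langle w,E\rangle$, we have $\Phi_1(W)\le2u_0$.

Fix $\alpha$, and write $u=u_{k_\alpha}$, $i=i_\alpha$. Split $V$ into $V^0$ and $V^1$ according to the value of $B_\alpha$. We claim that
$$\sum_{j:\,V^j\ne\emptyset}e^{\Phi_{\alpha+1}(V^j)/u}\le e^{\Phi_\alpha(V)/u}.\tag{8}$$
This is clear if one part is empty. Otherwise let $Z_j=\max_{V^j}X_{\alpha+1}$ and $z_j=\mathbb EZ_j$. The coefficient of $E_i$ in $X_{\alpha+1}(w)$ is at most $\sum_{k>k_\alpha}u_k=u$, with equality for every $w\in V^1$. Hence $Z_1-Z_0$ is nondecreasing in $E_i$. It is therefore nonnegatively correlated with the event $\Omega=\{E_i>\log(1/p)\}$, which has probability $p\in(0,1)$. Thus
$$\begin{aligned}\Phi_\alpha(V)&=\mathbb E\max\{Z_0,Z_1+uE_i\}\\&\ge z_0+\mathbb E\big[(Z_1-Z_0+uE_i)\mathbf 1_\Omega\big]\\&\ge(1-p)z_0+pz_1+up\log(e/p).\end{aligned}$$
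Now $p\log(e/p)\ge-p\log p-(1-p)\log(1-p)$. Choosing $p=e^{z_1/u}/(e^{z_0/u}+e^{z_1/u})$ proves (8).

Let $V_\alpha(w)$ be the set of points of $W$ whose bits $B_\beta$, $\beta<\alpha$, agree with those of $w$. Put
$$\ell_\alpha(w)=\frac{\Phi_\alpha(V_\alpha(w))-\Phi_{\alpha+1}(V_{\alpha+1}(w))}{u_{k_\alpha}}\ge0.$$
By (8), when the earlier bits are fixed, the numbers $e^{-\ell_\alpha}$ sum to at most $1$ over the possible values of $B_\alpha$. So $\exp(-\sum_{k_\alpha\le k}\ell_\alpha(w))$ defines a measure of mass at most $1$ on the strings $(J_1(w),\dots,J_k(w))$. Let $\mu_k$ be its last marginal. By telescoping,
$$\sum_ku_k\log\frac1{\mu_k(J_k(w))}\le2\sum_\alpha u_{k_\alpha}\ell_\alpha(w)\le2\Phi_1(W)\le4u_0.\qquad\square$$

**Proposition 8.** *For finite nonempty $A\subset\mathbb R^d$, $\Gamma(A)\lesssim S^+(A)$.*

*Proof.* We may assume $A\ne\{0\}$. Let $u_0=6S^+(A)$ and $u_k=2^{-k}u_0$. Since $\mathbb E|Y_i|\ge1/e$, we have $\|a\|_1\le u_0/2$ on $A$. In particular $\Delta_2(A)\le u_0$.

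*Linearization.* Apply Lemma 5 to the index set $A$, with $\xi=(E_i)_{i\le d}$ and
$$f_a(w)=\sum_ic_i(2|a_i|,w_i).$$
Each $f_a$ is a nonnegative supremum of affine functions. It is infinite outside $[0,\infty)^d$ and vanishes at $(2|a_i|)_i$. So the hypotheses of the lemma hold. Testing property 2 at the tangent slopes $w_i=2|a_i|Q_i'(m_{a,i})$ gives
$$\langle w_a,m_a\rangle+f_a(w_a)\le2\sum_i|a_i|Q_i(m_{a,i}).$$

By property 1 and (L), the function $\bar F(s)=\mathbb P(E_i>s\mid\tau=a)$ is log-concave. Given $\tau=a$, the variable $\bar F(E_i)$ is uniform on $(0,1)$. So Jensen's inequality gives $\log\bar F(m_{a,i})\ge-1$. (This is Grünbaum's inequality [8].) Hence
$$Q_i(m_{a,i})\le e\,\mathbb E[q_i(E_i)\mid\tau=a].$$
By property 3, $M\le2eS^+(A)+\delta\log|A|$, which is at most $u_0$ for small $\delta$. Thus
$$\mathbb E\max_a\langle w_a,E\rangle\le u_0,\qquad\|w_a\|_1+f_a(w_a)\le u_0\quad(a\in A).\tag{9}$$

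*Covering.* Take $\mu_k$ from Lemma 7 for $W=\{w_a:a\in A\}$. For $a\in A$, write $J_k=J_k(w_a)$ and define
$$H_k(a)=\log\frac1{\mu_k(J_k)}+2|J_k|+2\sum_i\log\Big(1+\frac{a_i^2}{u_k^2}\Big)+2\sum_{i\notin J_k}P_i\Big(\frac{|a_i|}{u_k}\Big).$$
We claim that $\sum_{k\ge1}u_kH_k(a)\lesssim u_0$. Lemma 7 bounds the first term. For the other three, use (9), $\|a\|_1\le u_0$, and
$$\sum_ku_k|J_k|\le2\|w_a\|_1,$$
$$\sum_ku_k\log(1+a_i^2/u_k^2)\le2\int_0^\infty\log(1+a_i^2/u^2)\,du=2\pi|a_i|,$$
$$\sum_{k:\,u_k\ge w_{a,i}}u_kP_i(|a_i|/u_k)\le\int_{w_{a,i}}^\infty P_i(2|a_i|/u)\,du=c_i(2|a_i|,w_{a,i}).$$

Fix $k$. Let $z_i$ be $a_i/u_k$ rounded towards zero for $i\in J_k$, and let $z_i=0$ otherwise. Then $|a_i-u_kz_i|\le\min\{|a_i|,u_k\}$ for $i\in J_k$. By (3) and the inequality $\min\{1,x^2\}\le2\log(1+x^2)$,
$$D_{u_k}(a-u_kz)\le H_k(a).$$
Give each pair $(J,z)$, with $z\in\mathbb Z^J$, the weight
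$$\mu_k(J)\prod_{i\in J}\frac{e^{-2}}{1+z_i^2}.$$
The total weight is at most $1$, because $\sum_{n\in\mathbb Z}(1+n^2)^{-1}<e^2$. The pair produced by $a$ has weight at least $e^{-H_k(a)}$. So the points of $\{H_k\le m\}$ produce at most $e^m$ pairs. Lemma 1 completes the proof. $\square$

## 6. Proof of the Theorem

By (1) and Proposition 4, $S_Y(T)\lesssim\operatorname{Dec}(T)\lesssim\Gamma(T)$. It remains to show $\Gamma(T)\lesssim S_Y(T)$. By Jensen's inequality, coordinate projections do not increase $S_Y$. So by Lemma 2 we may assume that $T\subset\mathbb R^d$ is finite and $|T|>1$. Put $S=S_Y(T)>0$.

**Step 1: decompose for signs.** Jensen's inequality and (C) give $S_\varepsilon(T)\le eS$. Take $W$ from Proposition 6, and apply Proposition 4 to $W$ with $\varepsilon$ in place of $Y$. For signs, $\psi_i(x)=\min\{x^2,1\}$, so $\Gamma\le\gamma_2$, and $S^+$ is the supremum of the $\ell_1$-norm. We obtain $t_0\in T$ and a decomposition $w_t-w_{t_0}=a'(t)+v(t)$ with $\max_t\|a'(t)\|_1+\gamma_{\exp}(v(T))\lesssim S$. Put
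$$a(t)=t-t_0-v(t)=(t-w_t)-(t_0-w_{t_0})+a'(t).$$
Then $A=a(T)$ and $V=v(T)$ satisfy
$$\max_{a\in A}\|a\|_1+\gamma_{\exp}(V)\lesssim S.$$

**Step 2: the same decomposition works for $Y$.** Since $A\subset T-t_0-V$ and $Y$ is symmetric, (U) gives $S_Y(A)\le S+S_Y(V)\lesssim S$. Centre the $|Y_i|$, symmetrize, and apply (C) with $f_i(x)=|x|$ conditionally on $(|Y_i|)$:
$$\begin{aligned}S^+(A)&\le\max_{a\in A}\sum_i|a_i|\,\mathbb E|Y_i|+2\,\mathbb E\max_{a\in A}\sum_i\varepsilon_i|a_i||Y_i|\\&\le2\max_{a\in A}\|a\|_1+2S_Y(A)\lesssim S.\end{aligned}$$

**Step 3: combine the partitions.** By Proposition 8, $A$ has a chain $(\mathcal A_n,r_n)$ of size $\lesssim S$. Take admissible sequences $(\mathcal B_n)$ and $(\mathcal C_n)$ on $V$ whose $\gamma_2$-sum and $\gamma_1$-sum, respectively, are $\lesssim S$.

At level $n+2$, partition $T$ according to the three cells $\mathcal A_n(a(t))$, $\mathcal B_n(v(t))$ and $\mathcal C_n(v(t))$. This gives at most $2^{3\cdot2^n}\le2^{2^{n+2}}$ cells. Use the radius
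$$r'_{n+2}(t)=2\max\big\{r_n(a(t)),\ 2^{-n/2}\Delta_2(\mathcal B_n(v(t))),\ \Delta_\infty(\mathcal C_n(v(t)))\big\}.$$
By (3) and (4), $D_{r'_{n+2}(t)}(s-t)\le2^n+2^n$ whenever $s$ and $t$ lie in the same cell. At levels $0$ and $1$, use the trivial partition and the radius $r_2'$, which is at least $\Delta_2(A)+\Delta_2(V)\ge\Delta_2(T)$. This is a chain on $T$ of size $\lesssim S$. $\blacksquare$

**Remark.** Steps 1 and 2 use only that the $Y_i$ are independent, symmetric and uniformly subexponential, with $\mathbb E|Y_i|$ bounded below. Log-concavity of their tails is needed only for the description by partitions. For log-convex tails, related convex-hull bounds can fail [9].
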